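\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Co-Addition, Squaring, and the Hausdorff Series]
{Co-Addition, Squaring, and the non-associative Hausdorff Series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gerritzen and Holtkamp showed that the constants of the free magma
algebra in one variable have a free algebra basis of primitive
elements, and that the non-associative Hausdorff series is primitive.
We give short, self-contained proofs of both theorems.

For the first, we apply to the generators one explicit polynomial in
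the operator $T$, co-addition followed by multiplication. This
replaces Lazard cohomology and works for any number of variables. For
the second, we compare the lowest terms in a single equation, derived
from $\exp(2x)=\exp(x)\exp(x)$. The same polynomial in $T$ gives a
closed formula for the Hausdorff series.
\end{abstract}

\maketitle

Let $K$ be a field of characteristic 0, and let $A=K\{X\}$ be the free
non-associative algebra with unit on a set $X$. The co-addition is the
algebra homomorphism $\Delta:A\to A\otimes A$ for which all variables
are primitive. This article gives simpler proofs of the two theorems
of Gerritzen and Holtkamp \cite{GH} on its primitive elements.

The first one, \cite[Theorem 4.4]{GH}, concerns the algebra $A_0$ of
polynomials in one variable with derivative zero. It says that $A_0$
is free, and that a change of generators whose linear part is the
identity makes all generators primitive. The proof sketched in
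\cite{GH} removes the obstructions degree by degree, using the
cohomology of pseudo-analyzers. Here the change is made in one step.
Let $m$ be the multiplication and $T=m\circ\Delta$. A generator $y$ of
degree $n$ is replaced by
\begin{equation*}
\pi(y)=\prod_{k=2}^{n}\frac{T-2^k}{2-2^k}\ (y),
\end{equation*}
and an induction on eigenvalues shows that $\pi(y)$ is primitive. The
argument applies to every graded Hopf subalgebra of $K\{X\}$. In
particular it covers the constants in several variables, for which the
statement is formulated as an expectation in the introduction of
\cite{GH}.

\medskip

The second one, \cite[Theorem 6.1]{GH}, concerns the exponential of
Drensky and Gerritzen \cite{DG}, which satisfies
$\exp(2x)=\exp(x)\exp(x)$. It says that the series $H$ with
$\exp(H)=\exp(x)\exp(y)$ has primitive components. The proof in
\cite{GH} has two steps. An addition law for $\exp$ in the tensor
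square is derived from the recursion for its components (see also
\cite{Ge}), and then the law is inverted by means of the logarithm.
That proof is already short, so the gain here is smaller: one
comparison of lowest terms does the work of both steps. It shows
directly that $h$ is primitive if and only if $\exp(h)$ is group-like.

\medskip

Several ideas are borrowed. For associative Hopf algebras $T$ is the
second Adams operator, and its eigenspaces form the weight
decomposition of Patras \cite{Pa}, see also \cite{AL}. In that setting
$\pi$ is the first Eulerian idempotent. It is usually defined as the
convolution logarithm of the identity, and applying it to free
generators is a familiar device, cf.\ \cite[Chapter 3]{Re} and
\cite{Mi}. Non-associative Eulerian idempotents are discussed in
\cite[Remark 27]{Ho} and in the introduction of \cite{MPS}. The latter
paper also studies a Dynkin operator by means of the primitive
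operations of Shestakov and Umirbaev \cite{SU}. Freeness of subalgebras
is a theorem of Kurosh \cite{Ku}. Together with the non-associative
Milnor--Moore theorem of P\'erez-Izquierdo \cite{PI}, it gives another
route to the first theorem, in any number of variables. Finally, the
use of the numbers $2^k-2$ to force uniqueness goes back, for this
exponential, to \cite{DG} and \cite{GH}.

What we contribute is the shorter proofs. None of the results just
cited is assumed, and no convolution logarithm, division operation,
Poincar\'e--Birkhoff--Witt theorem or cohomology occurs in them.

\medskip

Section 1 introduces $T$. Section 2 reproves the facts about constants
which are part of the first theorem. That theorem is proved in section
3, the key step being Proposition (\ref{propproj}). The second theorem
is proved in section 4, using only Definition (\ref{defcoadd}) from the
earlier sections.

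\begin{section}{Co-Addition.}

Let $X$ be finite or countable. The algebra $A=K\{X\}$ has a basis
consisting of $1$ and the bracketed words in $X$, called monomials. The
monomials with $n$ letters span $A^{(n)}$. Tensor powers of $A$ carry
the componentwise product and the total degree.

For a graded subalgebra $B$ of $A$, always assumed to contain $1$, we
put $B^+=\bigoplus_{n\geq 1}B^{(n)}$ and $B^+B^+=m(B^+\otimes B^+)$.

Series are elements of $K\{\{X\}\}=\prod_n A^{(n)}$, and tensor products
of series are formed in $\prod_n (A\otimes A)^{(n)}$. Linear maps which
preserve degrees are applied to series componentwise.

\begin{defn}\label{defcoadd}
The co-addition $\Delta:A\to A\otimes A$ is the unital algebra
homomorphism with $\Delta x=x\otimes 1+1\otimes x$ for $x\in X$. Put
\begin{equation*}
\partial f=\Delta f-f\otimes 1-1\otimes f .
\end{equation*}
A polynomial or series $f$ is primitive if $\partial f=0$. A series $g$
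with constant term $1$ is group-like if $\Delta g=g\otimes g$. A Hopf
subalgebra is a graded subalgebra $B$ with
$\Delta(B)\subseteq B\otimes B$.
\end{defn}

Expanding $\Delta$ on a monomial, one sees that
\begin{equation}\label{eqred}
\partial A^{(n)}\subseteq\bigoplus_{0<i<n}A^{(i)}\otimes A^{(n-i)}
\qquad (n\geq 1).
\end{equation}

\begin{defn}
The squaring operator is $T=m\circ\Delta:A\to A$. It preserves degrees,
and $Tg=g\cdot g$ for every group-like series $g$.
\end{defn}

\begin{lemma}\label{lemT}
We have $T-2=m\circ\partial$ and
$\partial\circ T=(T\otimes T)\circ\partial$.
\end{lemma}

\begin{proof}
The first formula is immediate. Let $\tau$ exchange the two middle
factors of $A^{\otimes 4}$. The homomorphisms
$(\Delta\otimes\Delta)\Delta$ and $\tau(\Delta\otimes\Delta)\Delta$
agree on $X$, so they are equal. As $\Delta$ is multiplicative,
\begin{equation*}
\Delta T=(m\otimes m)\,\tau\,(\Delta\otimes\Delta)\Delta
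=(m\otimes m)(\Delta\otimes\Delta)\Delta=(T\otimes T)\Delta .
\end{equation*}
Together with $T1=1$ this gives the second formula.
\end{proof}

\end{section}

\begin{section}{Algebra of Constants.}

For $x\in X$, let $D_x$ be the derivation of $A$ which sends $x$ to $1$
and the other variables to $0$. The algebra of constants is the graded
subalgebra $A_0=\bigcap_{x\in X}\ker D_x$.

\begin{lemma}\label{lemconst}
The algebra $A_0$ is a Hopf subalgebra.
\end{lemma}

\begin{proof}
The maps $\Delta D_x$, $(D_x\otimes\id)\Delta$ and
$(\id\otimes D_x)\Delta$ agree on $X$, and each satisfies the rule
$d(fg)=d(f)\Delta(g)+\Delta(f)d(g)$. So they coincide, and
$\Delta(A_0)\subseteq(A_0\otimes A)\cap(A\otimes A_0)=A_0\otimes A_0$.
\end{proof}

The next lemma is the graded case of Kurosh's theorem.

\begin{lemma}\label{lemfree}
Let $B$ be a graded subalgebra of $A$. A family $Y$ of homogeneous
elements of $B^+$ generates $B$ freely if and only if its classes form
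a basis of $B^+/B^+B^+$. In particular, $B$ is free.
\end{lemma}

\begin{proof}
The condition is clearly necessary; suppose that it holds. A monomial
with at least two letters is in exactly one way a product of two
monomials $\neq 1$. Hence $m$ is injective on $A^+\otimes A^+$, and it
identifies
\begin{equation*}
B^{(n)}=KY^{(n)}\oplus\bigoplus_{0<i<n}B^{(i)}\otimes B^{(n-i)}
\qquad (n\geq 1),
\end{equation*}
where $KY^{(n)}$ has the members of $Y$ of degree $n$ as a basis. The
free algebra $K\{Y\}$, graded by the degrees of the members of $Y$, has
the same decomposition. By induction on $n$, the natural homomorphism
$K\{Y\}\to B$ is bijective in degree $n$.
\end{proof}

In one variable we also recover the number of generators found in
\cite[\S 2]{GH}.

\begin{proposition}\label{propcount}
Let $X=\{x\}$, and let $c_n=\dim A^{(n)}$, a Catalan number. A
homogeneous free generating set of $A_0$ has no element of degree less
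than $3$, one of degree $3$, and $3(c_{n-1}-c_{n-2})>0$ elements of
each degree $n\geq 4$.
\end{proposition}

\begin{proof}
\begin{itemize}
\item[1)]
Let $D=D_x$ and $Lf=xf$. The Leibniz rule gives $DL^k=L^kD+kL^{k-1}$.
Hence $D$ maps the finite sum
$\sum_{k\geq 1}\frac{(-1)^{k-1}}{k!}L^kD^{k-1}f$, the integral of
\cite{GH}, to $f$. So $D$ is surjective, and
$\dim A_0^{(n)}=c_n-c_{n-1}$ for $n\geq 1$.
\item[2)]
The series $c=\sum_{n\geq1}c_nz^n$ satisfies $c=z+c^2$. By 1), $A_0^+$
has the Hilbert series $b=(1-z)c-z$. By the decomposition in Lemma
(\ref{lemfree}), the generators are counted by
\begin{equation*}
b-b^2=3z(1-z)c-3z^2+z^3 .
\end{equation*}
Now compare coefficients, noting that $c_1=c_2=1$ and that
$c_k\geq 2c_{k-1}$ for $k\geq 3$.\qedhere
\end{itemize}
\end{proof}

\end{section}

\begin{section}{Primitive elements.}

\begin{defn}
For $n\geq 1$ let
\begin{equation*}
q_n(z)=\prod_{k=2}^{n}\frac{z-2^k}{2-2^k},
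\end{equation*}
so that $q_1=1$ and $q_n(2)=1$. Let $\pi:A^+\to A^+$ be the linear map
which equals $q_n(T)$ on $A^{(n)}$.
\end{defn}

\begin{proposition}\label{propproj}
\begin{itemize}
\item[(i)]
The map $\pi$ is a projector onto the space of primitive elements.
\item[(ii)]
If $B$ is a Hopf subalgebra and $f\in B^+$, then $\pi(f)-f\in B^+B^+$.
\end{itemize}
\end{proposition}

\begin{proof}
\begin{itemize}
\item[1)]
We show by induction on $n\geq 1$ that $\pi(A^{(n)})$ consists of
primitive elements, and that $T$ is diagonalizable on $A^{(n)}$ with
eigenvalues among $2,4,\ldots,2^n$.

Let $f\in A^{(n)}$. By (\ref{eqred}) and the induction hypothesis,
$\partial f$ is a sum of eigenvectors of $T\otimes T$ with eigenvalues
among $4,\ldots,2^n$. (For $n=1$ the sum is empty.) These are the roots
of $q_n$, so Lemma (\ref{lemT}) gives
\begin{equation*}
\partial\,\pi(f)=q_n(T\otimes T)\,\partial f=0 .
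\end{equation*}
Then $(T-2)q_n(T)f=m\,\partial\,\pi(f)=0$. The polynomial
$(z-2)q_n(z)$ has the distinct roots $2,4,\ldots,2^n$, which completes
the induction.

If $f$ is primitive, then $Tf=2f$ and $\pi(f)=q_n(2)f=f$.
\item[2)]
By (\ref{eqred}), the operator $T-2=m\circ\partial$ maps $B^+$ into
$B^+B^+$. In particular $T$ preserves $B^+$. Since $q_n(z)-1$ is
divisible by $z-2$, we get (ii).\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{thmbasis}
Let $B$ be a Hopf subalgebra of $K\{X\}$, for instance $B=A_0$. Then
$B$ is a free algebra on homogeneous generators. Let $Y$ be any such
free generating set, let $\Delta'=\Delta\vert B$, and let $\Delta_Y$ be
the co-addition of $B=K\{Y\}$ with respect to the variables $Y$.
\begin{itemize}
\item[(i)]
The elements $\pi(y)$, $y\in Y$, are homogeneous and primitive, and
they generate $B$ freely.
\item[(ii)]
There is a graded automorphism $\varphi$ of $K\{Y\}$ such that
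\begin{equation*}
\Delta_Y=(\varphi\otimes\varphi)\circ\Delta'\circ\varphi^{-1},
\end{equation*}
and $\varphi$ is strict: its linear part with respect to $Y$ is the
identity.
\item[(iii)]
For $X=\{x\}$ and $B=A_0$, the set $Y$ can be listed as
$y_1,y_2,\ldots$ with degrees $3=d_1\leq d_2\leq\cdots$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma (\ref{lemconst}) allows the choice $B=A_0$, and $B$ is free by
Lemma (\ref{lemfree}). By Proposition (\ref{propproj}), $\pi(y)$ is a
primitive element of $B^+$ with the same degree and the same class in
$B^+/B^+B^+$ as $y$. So (i) follows from Lemma (\ref{lemfree}).

Thus $y\mapsto\pi(y)$ defines a graded automorphism $\psi$ of $B$ which
induces the identity on $B^+/B^+B^+$. The homomorphisms $\Delta'\psi$
and $(\psi\otimes\psi)\Delta_Y$ both send $y$ to
$\pi(y)\otimes 1+1\otimes\pi(y)$, so they are equal. Hence (ii) holds
with $\varphi=\psi^{-1}$. Part (iii) follows from Proposition
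(\ref{propcount}).
\end{proof}

Since $\varphi$ is graded, it extends to the completions.

\begin{example}
Let $X=\{x\}$. The constant $u=x^2x-xx^2$ spans $A_0^{(3)}$, and there
are no nonzero constants of degree $1$ or $2$. By (\ref{eqred}) and
Lemma (\ref{lemconst}), all constants of degree $3$, $4$ or $5$ are
primitive, while a constant $f$ of degree $6$ has
$\partial f=\lambda\,u\otimes u$ for some $\lambda\in K$. From
$\partial(u^2)=2u\otimes u$ we see that $f-\frac{\lambda}{2}u^2$ is
primitive and that $T(u^2)=4u^2$. Therefore
$\pi(f)=f-\frac{\lambda}{2}u^2$. This is the correction carried out in
the last example of \cite[\S 4]{GH}.
\end{example}

\end{section}

\begin{section}{The Hausdorff Series.}

Write $\exp(x)=\sum_{k\geq 0}E_k(x)$, with $E_k$ homogeneous of degree
$k$, for the series determined by
\begin{equation*}
E_0=1,\qquad E_1=x,\qquad \exp(2x)=\exp(x)\exp(x).
\end{equation*}
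It exists and is unique, since in degree $k\geq 2$ the equation reads
$(2^k-2)E_k=\sum_{0<i<k}E_iE_{k-i}$.

Let $h=\sum_{n\geq 1}h_n$ be a series without constant term. The
component of degree $n$ of $\exp(h)$ is $h_n$ plus a polynomial in
$h_1,\ldots,h_{n-1}$. Hence there is a unique
$H=\sum_{n\geq 1}H_n\in K\{\{x,y\}\}$ with $\exp(H)=\exp(x)\exp(y)$.
This is the Hausdorff series.

\begin{proposition}\label{propexp}
A series $h$ without constant term is primitive if and only if
$\exp(h)$ is group-like.
\end{proposition}

\begin{proof}
For a scalar variable $t$ put
\begin{equation*}
F(t)=\Delta\exp(th),\qquad G(t)=\exp(th)\otimes\exp(th),\qquad R=F-G .
\end{equation*}
Each homogeneous component $R_n(t)$ is a polynomial in $t$ with
coefficients in $(A\otimes A)^{(n)}$. As $R'(0)=\partial h$, we have to
show that $R'(0)=0$ if and only if $R(1)=0$.

This is clear if $R=0$. Otherwise let $n$ be minimal with $R_n\neq 0$.
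Both $F$ and $G$ have the component $1\otimes 1$ in degree $0$, and
\begin{equation*}
R(2t)=F(t)^2-G(t)^2=F(t)R(t)+R(t)G(t).
\end{equation*}
In degree $n$ this says $R_n(2t)=2R_n(t)$. So $R_n(t)=ta$ with
$a\neq 0$, and neither $R'(0)$ nor $R(1)$ vanishes.
\end{proof}

\begin{thm}\label{thmhaus}
Every homogeneous component $H_n$ of the Hausdorff series is primitive.
\end{thm}

\begin{proof}
By Proposition (\ref{propexp}), $\exp(x)$ and $\exp(y)$ are group-like.
So is their product $\exp(H)$, because $\Delta$ is multiplicative. By
the same proposition $\partial H=0$, and $\partial$ preserves degrees.
\end{proof}

The projector of section 3 computes $H$, just as the canonical
projection does in the associative case, cf.\ \cite[Chapter 3]{Re}.

\begin{proposition}
For all $n\geq 1$,
\begin{equation*}
H_n=\prod_{k=2}^{n}\frac{T-2^k}{2-2^k}\
\Bigl(\sum_{i+j=n}E_i(x)E_j(y)\Bigr).
\end{equation*}
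\end{proposition}

\begin{proof}
The operator $T$ squares group-like series, and their squares are again
group-like. Thus $T^j\exp(H)=\exp(2^jH)=\sum_k 2^{jk}E_k(H)$ for all
$j\geq 0$, and so $q_n(T)\exp(H)=\sum_k q_n(2^k)E_k(H)$. Only the terms
with $1\leq k\leq n$ contribute in degree $n$. Among these,
$q_n(2^k)=0$ unless $k=1$, and $E_1(H)=H$.
\end{proof}

\begin{example}
We have $T(xy)=3xy+yx$, $T(x^2)=4x^2$ and $T(y^2)=4y^2$. Hence
\begin{equation*}
H_2=\tfrac12(4-T)\bigl(\tfrac12x^2+xy+\tfrac12y^2\bigr)
=\tfrac12(xy-yx).
\end{equation*}
\end{example}

\begin{remark}
The proof of Proposition (\ref{propexp}) uses only that $\Delta$ is a
graded unital homomorphism. Consequently Theorem (\ref{thmhaus}) holds,
with the same proof, for a product of any finite number of factors
$\exp(x_i)$ with any bracketing, and also in the free commutative magma
algebra.
\end{remark}

\end{section}

\end{document}
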